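\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Ruitenburg's Theorem via Elimination of Connectives]
{Ruitenburg's Theorem\\ via Elimination of Connectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ruitenburg's Theorem asserts that the formulae obtained by repeatedly
substituting an intuitionistic propositional formula for one of its own
variables eventually repeat every two steps, up to provable equivalence.
We prove it by a single induction on the number of connectives, using
nothing beyond principal quotients of Heyting algebras. The inductive step
removes one innermost connective twice: first in a quotient, then along a
tail of the sequence. A short variant of the argument gives a linear bound
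for the index.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A sequence $a_0,a_1,\dots$ is \emph{ultimately periodic} when, for some
$N\geq 0$ and $p\geq 1$, we have $a_{k+p}=a_k$ for all $k\geq N$. We then
call $p$ a \emph{period}, and the least possible $N$ the \emph{index}.

Let $A(x,\underline y)$ be a formula of the intuitionistic propositional
calculus $(IPC)$, and put
\[
  A^0:=x,\qquad A^{k+1}:=A(A^k/x,\underline y).
\]
Even one variable yields infinitely many inequivalent formulae, so there is
no evident reason for this sequence to repeat. Ruitenburg's
Theorem~\cite{Ruitenburg} says that it always does, with period $2$:
\emph{for some $N$,}
\begin{equation}\label{eq:RT}
  \vdash_{IPC} A^{N+2}\leftrightarrow A^N .
\end{equation}
In particular, when $A$ is monotone in $x$, the formulae $A^N(\bot/x)$ and
$A^N(\top/x)$ define its least and greatest fixpoints; see~\cite{GGS}.

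We know of two earlier proofs. Ruitenburg's is syntactic and gives a linear
bound for $N$. Its core is a three-way alternative concerning an auxiliary
formula and a fresh variable, proved by two nested inductions. Litak has
verified it in Coq~\cite{Litak}. The proof of Ghilardi and
Santocanale~\cite{GS18,GS20} is semantic. It uses a sheaf duality, bounded
bisimulations, and a double induction on heights and ranks in finite Kripke
models. The proof given here has one induction, on the size of $A$, and
needs no auxiliary invariant. It has two ingredients.

\emph{Quotients} let us assume that a chosen element of a Heyting algebra
equals $1$. They reduce the theorem to the case where $A(\top/x)$ holds, in
which the sequence is increasing. The idea of this reduction is
Ruitenburg's, as is that of reasoning under the hypothesis that an iterate
implies an earlier one.

\emph{Elimination of a connective} is the step which, as far as we know, is
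new. Suppose that an innermost connective of $A$ combines $x$ with a
parameter $c$, and that the sequence increases to $1$. Modulo $c$ the
connective can be removed, and the induction hypothesis shows that the
sequence rises above $c$ within a bounded time. One step later the same
connective can be removed without passing to a quotient, and the induction
hypothesis applies again.

Section~\ref{sec:poly} sets up the algebraic language and tries it on
classical logic. The induction is carried out in Section~\ref{sec:elim},
and the theorem is deduced in Section~\ref{sec:main}. The index obtained in
this way is exponential. Section~\ref{sec:bound}, which is not needed for
the theorem, derives a linear bound from the same two lemmas.

\section{Polynomials and Quotients}\label{sec:poly}

\subsection{The algebraic reformulation}

Let $H$ be a Heyting algebra. An \emph{atom} is either the variable $x$ or
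a \emph{constant}, that is, an element of $H$. A \emph{polynomial} over $H$
is a term built from atoms by $\wedge,\vee,\to$. Its \emph{size} is the
number of occurrences of these connectives. A polynomial $f$ defines a map
$H\to H$, and equations such as $f^3=f$ refer to this map and its iterates.
An \emph{orbit} of $f$ is a sequence $(a_k)_{k\geq0}$ in $H$ with
$a_{k+1}=f(a_k)$.

We shall prove that every polynomial satisfies $f^{N+2}=f^N$ for some $N$.
To obtain~\eqref{eq:RT}, let $H$ be the Lindenbaum algebra of $IPC$, and
read $A$ as a polynomial whose constants are the classes of $\bot$, $\top$
and the variables $\underline y$. The classes $[A^k]$ form one of its
orbits.

\subsection{Quotients}

For $c\in H$, the relation $a\wedge c=b\wedge c$ is a congruence on $H$. A
statement holds \emph{modulo $c$} if it holds in the quotient algebra
$H/c$. A polynomial over $H$ gives a polynomial of the same size over
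$H/c$, and the quotient map takes orbits to orbits. By definition,
\begin{equation}\label{eq:mod}
  c\leq b \quad\text{iff}\quad b=1 \text{ modulo } c .
\end{equation}
Since $b=1$ modulo $b$, every polynomial $f$ satisfies
\begin{equation}\label{eq:top}
  b\wedge f(b)=b\wedge f(1).
\end{equation}
In particular, \emph{if $f(1)=1$, then $b\leq f(b)$, so that all orbits of
$f$ are increasing} (in the weak sense). We also record the identities
\begin{equation}\label{eq:one}
  x\wedge 1=x,\qquad x\vee 1=1,\qquad 1\to x=x,\qquad x\to 1=1 .
\end{equation}

\subsection{The case of classical logic}

In a Boolean algebra, an equation holds as soon as it holds modulo $c$ and
modulo $\neg c$. Splitting in this way on each constant of $f$, we may
assume that all constants are $0$ or $1$. Then $f$ defines the same map as
one of $0,1,x,\neg x$, and so $f^3=f$.

In a Heyting algebra we can still simplify $f$ modulo $c$, but the two
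quotients no longer cover all cases. A tail of the orbit will take the
place of the quotient by $\neg c$.

\section{Eliminating a Connective}\label{sec:elim}

Once an orbit has passed a constant, identities similar to~\eqref{eq:one}
become available.

\begin{lemma}\label{lem:tail}
Let $f(1)=1$, let $(a_k)$ be an orbit of $f$ which reaches $1$, and let
$c\leq a_N$. Then every $z=a_k$ with $k>N$ satisfies
\[
  z\wedge c=c,\qquad z\vee c=z,\qquad c\to z=1,\qquad z\to c=c .
\]
\end{lemma}

\begin{proof}
The first three equations say that $c\leq z$. Modulo $z\to c$ we have
\[
  a_{N+1}\leq z\leq c\leq a_N\leq a_{N+1}.
\]
In this quotient the orbit therefore equals $c$ from step $N$ on. It is
also eventually $1$, so $c=1$ there. By~\eqref{eq:mod}, $z\to c\leq c$, and
the reverse inequality always holds.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $f$ be a polynomial of size $n$ with $f(1)=1$. Then $f^{N+1}=f^N$ for
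$N=2^{n+1}-1$.
\end{proposition}

\begin{proof}
We use induction on $n$, for all Heyting algebras at once. An atom
satisfies $f^2=f$. Suppose that $N$ works for size $n$, and let $f$ have
size $n+1$. We show that $2N+1$ works for $f$.

Let $(a_k)$ be an orbit. As it is increasing, we only need
$a_{2N+2}\leq a_{2N+1}$. By~\eqref{eq:mod} we may replace $H$ with
$H/a_{2N+2}$. Thus we assume $a_{2N+2}=1$ and have to prove $a_{2N+1}=1$.

Choose an occurrence in $f$ of a subterm $s$ of size one. We claim that
\emph{$s$ agrees with an atom on the tail $T=\{a_k\mid k>N\}$}. This is
clear if the two arguments of $s$ are both constants or both $x$. Otherwise
they are $x$ and a constant $c$. Modulo $c$, the identities~\eqref{eq:one}
replace $s$ by an atom, so the map $f$ is given by a polynomial of size
$n$. The induction hypothesis yields
\[
  a_N=a_{N+1}=\dots=a_{2N+2}=1 \quad\text{modulo } c .
\]
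Hence $c\leq a_N$, and Lemma~\ref{lem:tail} proves the claim.

Replacing $s$ by the atom of the claim, we get a polynomial $g$ of size $n$
which agrees with $f$ on $T$. Since $1\in T$, we have $g(1)=1$. The
induction hypothesis, now applied to $g$, gives
\[
  a_{2N+1}=g^N(a_{N+1})=g^{N+1}(a_{N+1})=a_{2N+2}=1 . \qedhere
\]
\end{proof}

\section{Ruitenburg's Theorem}\label{sec:main}

It remains to remove the hypothesis $f(1)=1$. This is where the period $2$
comes from.

\begin{lemma}\label{lem:two}
If a polynomial $f$ satisfies $f^{N+1}=f^N$ modulo $f(1)$, then
$f^{N+4}=f^{N+2}$.
\end{lemma}

\begin{proof}
Let $(a_k)$ be an orbit. By hypothesis, $a_k\wedge f(1)$ has the same value
$d$ for all $k\geq N$. By~\eqref{eq:top},
\[
  a_k\wedge a_{k+1}=d \qquad (k\geq N).
\]
Let $k>N$. Modulo $a_k$ we have $a_{k+1}=d=a_{k-1}$, and applying $f$ gives
$a_{k+2}=a_k=1$. Thus $a_k\leq a_{k+2}$ in $H$, and in particular
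$a_{N+1}\leq a_{N+3}$ and $a_{N+2}\leq a_{N+4}$.

Modulo $a_{N+4}$ we now have $a_{N+3}=d\leq a_{N+1}\leq a_{N+3}$. So
$a_{N+1}=a_{N+3}$ there, and applying $f$ gives $a_{N+2}=a_{N+4}=1$. Thus
also $a_{N+4}\leq a_{N+2}$ in $H$.
\end{proof}

\begin{theorem}[Ruitenburg's Theorem]\label{thm:main}
Every polynomial $f$ of size $n$ over a Heyting algebra satisfies
$f^{N+2}=f^N$ for $N=2^{n+1}+1$. In particular, every formula $A$
satisfies~\eqref{eq:RT} for some $N$.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:stable} modulo $f(1)$, and then
Lemma~\ref{lem:two}.
\end{proof}

The proof is now complete, and we only translate the result into the form
used in~\cite{GS18}. Write $H[x]$ for the coproduct of $H$ with the free
Heyting algebra on a generator $x$, and $\iota:H\to H[x]$ for the
injection.

\begin{corollary}\label{cor:endo}
Let $H$ be any Heyting algebra, and let $\mu$ be an endomorphism of $H[x]$
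with $\mu\circ\iota=\iota$. Then $\mu^{N+2}=\mu^N$ for some $N\geq1$.
\end{corollary}

\begin{proof}
The algebra $H[x]$ is generated by $\iota(H)$ and $x$, so $\mu(x)=f(x)$ for
a polynomial $f$ with constants in $\iota(H)$. As $\mu$ fixes these
constants, it commutes with $f$, whence $\mu^k(x)=f^k(x)$ for all $k$. For
the $N$ of Theorem~\ref{thm:main}, the homomorphisms $\mu^{N+2}$ and
$\mu^N$ thus agree on the generators.
\end{proof}

The statement in~\cite[Section~6]{GS18} is that $\psi^{N+2}=\psi^N$ for
some $N$, whenever $\psi$ is a natural transformation of
$h_L\times h_{\mathbf 2}$ into itself which has a b-index and commutes with
the projection onto $h_L$. The evaluation sheaves $h_L$, with the
transformations having a b-index, form a category dual to that of the
Heyting algebras freely generated by finite bounded distributive lattices,
and $h_{\mathbf 2}$ corresponds to the free algebra on one generator
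(\cite[Chapter~4]{GZ}; see~\cite[Section~3]{GS18} for the terminology). So
that statement is Corollary~\ref{cor:endo} for the algebra $H$ dual to
$h_L$.

\section{A Linear Bound for the Index}\label{sec:bound}

Proposition~\ref{prop:stable} moves to a new tail for each connective,
which doubles the bound each time. To do better, we remove all connectives
on one tail. The induction parameter which makes this possible, and the
plan of treating all subterms together, come from~\cite{Ruitenburg}.

Let $V(f)$ be the set of elements other than $1$ of the form $s(1)$, where
$s$ is a subterm of $f$ which is a constant or an implication. Its
cardinality does not increase in a quotient, and it decreases modulo any
$c\in V(f)$.

\begin{theorem}\label{thm:linear}
If $|V(f)|\leq r$, then $f^{2r+3}=f^{2r+1}$.
\end{theorem}

\begin{proof}
We use induction on $r$. If $r=0$, all constants of $f$ are $1$, and
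by~\eqref{eq:one} the map $f$ is the identity or the constant $1$.

Let $r\geq1$. By the induction hypothesis, $f^{2r+1}=f^{2r-1}$ modulo each
element of $V(f)$. By distributivity, the same holds modulo
$e=\bigvee V(f)$. The set $\{1\}\cup\{b\mid b\leq e\}$ is closed under
$\wedge$ and $\vee$, so it contains $s(1)$ for every subterm $s$ of $f$.
Hence, for every such subterm,
\begin{equation}\label{eq:sub}
  s(1)=1 \qquad\text{or}\qquad f^{2r+1}=f^{2r-1}\ \text{ modulo } s(1).
\end{equation}

Suppose first that $f(1)\neq1$. Modulo $f(1)$ orbits are increasing,
so~\eqref{eq:sub} for $s=f$ gives $f^{2r}=f^{2r-1}$ modulo $f(1)$.
Lemma~\ref{lem:two} then gives the result.

Suppose now that $f(1)=1$, and let $(a_k)$ be an orbit. As before, we pass
to a quotient, where~\eqref{eq:sub} remains true, and assume $a_{2r+3}=1$.
By~\eqref{eq:sub} and~\eqref{eq:mod}, each $s(1)$ is equal to $1$ or lies
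below $a_{2r-1}$.

It follows that each subterm $s$ agrees on $\{a_{2r},1\}$ with $x$ or with
the constant $s(1)$. This is trivial for atoms. If it holds for the two
arguments of $s$, replace them by the corresponding atoms. The resulting
term has size one, and each of its constants is $1$ or lies below
$a_{2r-1}$. It agrees on $\{a_{2r},1\}$ with an atom: trivially if its
arguments are both constants or both $x$, and otherwise by~\eqref{eq:one}
or Lemma~\ref{lem:tail}. If that atom is a constant, evaluation at $1$
shows that it is $s(1)$.

Taking $s=f$, we find that $a_{2r+1}=f(a_{2r})$ equals $a_{2r}$ or $1$. In
either case $a_{2r+1}$ is a fixpoint of $f$, so $a_{2r+3}=a_{2r+1}$.
\end{proof}

Suppose that $x$ occurs in $A$, and let $m$ be the number of distinct
variables and implicative subformulae of $A$. The associated polynomial has
$|V(f)|\leq m$, since $\bot$ contributes at most one element and $x$
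contributes none. Thus~\eqref{eq:RT} holds with $N=2m+1$. Nothing is
therefore lost with respect to the bound $2m+2$ extracted in~\cite{GGS}
from Ruitenburg's proof. The problem of obtaining comparable indexes by
semantic means is raised at the end of~\cite{GS18};
Theorem~\ref{thm:linear} obtains them in the algebraic semantics.

\end{document}
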